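\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ell}{\mathcal{E}ll}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Db}{\mathrm{D^bCoh}}

\begin{document}

\title[Elliptic cohomology, torus orbits, and elliptic functions]{Equivariant elliptic cohomology, torus orbits, and elliptic functions}
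\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scherotzke and Sibilla showed that the equivariant elliptic cohomology of a smooth toric variety, regarded only as a coherent sheaf, determines the number of compact invariant curves and their isotropy tori. We give a short proof of their theorem, starting from Grojnowski's definition. The coherent cohomology calculation in the original argument is replaced by the fact that an elliptic function with at most one simple pole is constant. The proof gives a formula for the number of curves with given isotropy. For proper varieties it also recovers the isotropy groups of the orbits of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Grojnowski's equivariant elliptic cohomology \cite{Gro} assigns to a space with a torus action a coherent sheaf on a power of an elliptic curve. A detailed account is given by Ganter \cite{Gan}, and algebraic constructions were found more recently by Sibilla--Tomasini \cite{ST} and Bouaziz--Khan \cite{BK}. Since the base is projective, the sheaf can carry much more information than its rank, even when it is locally free and its algebra structure is forgotten. Scherotzke and Sibilla \cite{SS} made this precise for toric varieties, and deduced that equivariant elliptic cohomology is not a derived invariant.

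This article has two purposes:
\begin{itemize}
\item to give a short proof of the reconstruction theorem of \cite{SS}, including the non-proper case (Theorem \ref{mainA});
\item to draw some consequences from that proof: the statement on derived equivalences (Theorem \ref{mainB}), and an extension to orbits of all dimensions (Corollary \ref{allorbits}).
\end{itemize}

\subsection{Elliptic cohomology and torus orbits}
Let $E$ be a complex elliptic curve and $T$ a complex algebraic torus of rank $n$. The equivariant elliptic cohomology $\Ell_T(X)$ of a $T$-space $X$, which we always take in degree zero, is a coherent sheaf on an abelian variety $\cM_T\cong E^n$. A subtorus $H\subset T$ of codimension one defines a divisor $\cM_H\subset\cM_T$.

\begin{customthm}{A}[Theorem \ref{main}]
\label{mainA}
Let $X$ be a smooth toric variety with torus $T$ and with $m$ fixed points. Then $\Ell_T(X)$ has rank $m$, and it is a vector bundle if $X$ is proper. For every subtorus $H$ of codimension one, the number of one-dimensional orbits with compact closure and isotropy group $H$ is
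$$
\dim\Hom\big(\Ell_T(X),\,\cO_{\cM_T}(-\cM_H)\big).
$$
\end{customthm}

This contains Theorem A of \cite{SS}, where $X$ is proper, and Theorem 3.8 of \cite{SS}, where $X$ is \emph{good}, that is, covered by invariant open copies of $\bA^n$.

Let us compare our proof with that of \cite{SS}, which is the only earlier one we know. Both rest on the fact that the space of \emph{cosections} $\Hom(\Ell_T(X),\cO_{\cM_T})$ has dimension $m$. This fact, and the idea of using it for reconstruction, are due to Scherotzke and Sibilla. They establish it by presenting the relative spectrum of $\Ell_T(X)$ as a union of $m$ copies of $E^n$, and passing by Serre duality to the top coherent cohomology of this singular scheme. That group is computed in \cite[Section 4]{SS} through a specially built affine cover, a reduced \v{C}ech complex, and a comparison with the normalization. The orbits are then extracted from a Mayer--Vietoris resolution.

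We need none of these steps, because the fixed points can be treated one at a time. Generically, a cosection is a combination $\sum f_p r_p$ of the restrictions $r_p$ to the fixed points. Evaluating it on the class of the point $p$ shows that $f_p$ has at most one simple pole in each of the $n$ coordinates on $\cM_T$ given by the weights at $p$. Hence $f_p$ is constant. After that, the orbits are found by counting connected components of fixed loci.

\begin{remark}
Proving that a function is constant by bounding its poles is a familiar device in this subject. It underlies the rigidity of elliptic genera \cite{BT}, \cite{Ros}, and a related argument gives the uniqueness of elliptic stable envelopes \cite{AO}. The use of point classes to isolate one fixed point is standard in localization theory \cite{AB}. Our contribution is to apply these devices to cosections.
\end{remark}

The argument uses in an essential way that the weights at a fixed point form a basis of the character lattice. Example \ref{spheres} shows that reconstruction fails for general GKM manifolds, which answers \cite[Question 1.3]{SS} in the negative.

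\subsection{Elliptic cohomology and flops}
As observed in \cite{SS}, a toric flop preserves the equivariant derived category but changes the isotropy group of an invariant curve. Theorem \ref{mainA} therefore implies the second main result of that paper. We include the deduction for completeness.

\begin{customthm}{B}[Example \ref{flop}]
\label{mainB}
There are smooth projective toric threefolds $X$ and $X'$ with $\Ell_T(X)\not\cong\Ell_T(X')$ that admit an equivalence $\Db_T(X)\simeq\Db_T(X')$ linear over $\Db_T(pt)$.
\end{customthm}

\section{Preliminaries}

We work over $\bC$, and cohomology has complex coefficients. Coherent sheaves on $\cM_T$ are treated as analytic sheaves. By GAGA this affects neither their morphisms nor their local freeness.

\subsection{Equivariant elliptic cohomology}
For a closed subgroup $H\subset T$ with character group $\widehat H$, put
$$
\cM_H=\Hom(\widehat H,E)\subset\Hom(\widehat T,E)=\cM_T.
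$$
We write $\cO$ for the structure sheaf of $\cM_T$, and $\cI_H$ for the ideal sheaf of $\cM_H$. Evaluation at a character $\chi$ is a homomorphism $z_\chi:\cM_T\to E$. If $H$ is the common kernel of some characters, then $\cM_H$ is the common kernel of the corresponding maps $z_\chi$. If $H$ and $K$ are subtori, then $\cM_H$ is an abelian subvariety of dimension $\dim H$, and $\cM_H\subset\cM_K$ exactly when $H\subset K$.

Let $X$ be a $T$-space which, for the maximal compact subgroup of $T$, has the homotopy type of a finite equivariant CW complex. Toric varieties have this property. Write $T_x$ for the isotropy group of $x$, and for $a\in\cM_T$ set
$$
X^a=\{x\in X \mid a\in\cM_{T_x}\}.
$$
This is the fixed locus of the smallest closed subgroup $T(a)$ with $a\in\cM_{T(a)}$.\footnote{In \cite{SS} the group $T(a)$ is the intersection of the \emph{subtori} $H$ with $a\in\cM_H$. This gives the same $X^a$ for a toric variety, whose isotropy groups are subtori.}

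Grojnowski's sheaf $\Ell_T(X)$ is contravariant in $X$, and $\Ell_T(pt)=\cO$. By construction \cite[Sections 2.2 and 3.3]{Gan}, its stalks are
\begin{equation}
\label{stalk}
\Ell_T(X)_a\;\cong\; H^{\mathrm{even}}_T(X^a)\otimes_{H^*_T(pt)}\cO_a,
\end{equation}
naturally in $X$. Here a character $\chi$, viewed in $H^2_T(pt)$, acts on $\cO_a$ as the germ $\log(z_\chi-z_\chi(a))$, where $\log$ is the local inverse at $0$ of the uniformization $\bC\to E$. In particular, classes of positive degree in $H_T^*(pt)$ act as germs vanishing at $a$. We will use nothing else about elliptic cohomology.

Each fixed point $p$ gives a restriction map $r_p:\Ell_T(X)\to\cO$. On stalks it is $r_p(\alpha\otimes g)=\alpha|_p\cdot g$.

\subsection{Toric varieties}
Let $X$ be a smooth toric variety with torus $T$ and fan $\Sigma_X$. We recall three standard facts, for which see \cite{CLS}.
\begin{enumerate}
\item[(T1)] The orbits correspond to the cones of $\Sigma_X$. The orbit of $\tau$ has dimension $n-\dim\tau$. Its isotropy group is the subtorus $\langle\tau\rangle\otimes\bC^*$, where $\langle\tau\rangle$ is the lattice generated by the lattice points of $\tau$. Its closure is a smooth toric variety. The one-dimensional orbits with compact closure correspond to the set $(\Sigma_X^{n-1})^*$ of $(n-1)$-dimensional cones lying in two $n$-dimensional cones.
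\item[(T2)] Each fixed point $p$ is the origin of an invariant open chart $U_p\cong\bA^n$, on which $T$ acts through a basis $\chi_1,\dots,\chi_n$ of $\widehat T$.
\item[(T3)] If $X$ is proper, its odd cohomology vanishes \cite[Theorem 12.3.11]{CLS}.
\end{enumerate}
The fixed locus of a closed subgroup of $T$ is smooth and invariant. Its connected components are therefore irreducible, and so they are orbit closures.

\section{Elliptic cohomology of smooth toric varieties}

In this section $X$ is a smooth toric variety and $m=|X^T|$. We first find all cosections of $\Ell_T(X)$, and then those that vanish along a given $\cM_H$.

\begin{lemma}
\label{cosections}
The maps $r_p$, for $p\in X^T$, form a basis of the vector space $\Hom(\Ell_T(X),\cO)$.
\end{lemma}

\begin{proof}
The set $\Omega=\{a\mid X^a=X^T\}$ is the complement of finitely many proper abelian subvarieties, so it is open and dense. By \eqref{stalk}, the map $(r_p)_p:\Ell_T(X)\to\cO^m$ is an isomorphism over $\Omega$. Thus the $r_p$ are linearly independent, and over $\Omega$ any cosection can be written as $\phi=\sum_p f_pr_p$ with $f_p\in\cO(\Omega)$. It suffices to show that each $f_p$ is constant, since the equality then holds everywhere by continuity.

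Fix $p$. Its weights $\chi_1,\dots,\chi_n$ form a basis of $\widehat T$, so the maps $z_i=z_{\chi_i}$ identify $\cM_T$ with $E^n$. Take any $a\in\cM_T$ and let $I=\{i\mid z_i(a)=0\}$. Then $X^a\cap U_p$ is the coordinate subspace $\bA^I$. By excision, the Thom class in $H^{2|I|}_T(\bA^I,\bA^I\setminus 0)$ defines a class $\theta\in H_T^{2|I|}(X^a)$ supported at $p$. It restricts to the Euler class $\prod_{i\in I}\chi_i$ at $p$, and to zero at the other fixed points. Hence, at the points of $\Omega$ near $a$,
$$
\phi(\theta\otimes1)=f_p\cdot\prod_{i\in I}\log z_i .
$$
The left side is holomorphic at $a$, and for $i\in I$ the germ $\log z_i$ is a local equation of the divisor $\{z_i=0\}$. As $a$ is arbitrary, $f_p$ extends to a meromorphic function on $E^n$ with at most simple poles along these $n$ divisors, and no other poles.

Now give all the coordinates but one fixed non-zero values. We obtain a meromorphic function on $E$ with at most one simple pole, and such a function is constant. So $f_p$ is constant in each variable on $(E\setminus0)^n$, and hence constant.
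\end{proof}

For a subtorus $H$, let $c(H)$ be the number of connected components of $X^H$ that meet $X^T$.

\begin{lemma}
\label{components}
For every subtorus $H\subset T$ we have
$$
\dim\Hom(\Ell_T(X),\cI_H)=m-c(H).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{cosections}, we must find the constants $f_p$ for which $\phi=\sum f_pr_p$ takes values in $\cI_H$. Let $a\in\cM_H$. Since classes of positive degree restrict to germs vanishing at $a$, we have
$$
\phi(\alpha\otimes g)(a)=g(a)\sum_p f_p\,\alpha_0(p),
$$
where $\alpha_0\in H_T^0(X^a)$ is the degree zero part of $\alpha$. This can be any locally constant function on $X^a$. So the image of $\phi$ vanishes at $a$ if and only if
\begin{equation}
\label{sums}
\sum_{p\in Z\cap X^T}f_p=0
\end{equation}
for every connected component $Z$ of $X^a$.

We have $X^T\subset X^H\subset X^a$ for all $a\in\cM_H$. Moreover $X^H=X^a$ for general $a\in\cM_H$: it is enough to avoid the finitely many proper subvarieties $\cM_H\cap\cM_{T_x}$ with $H\not\subset T_x$. Thus $\phi$ takes values in $\cI_H$ if and only if \eqref{sums} holds for every component $Z$ of $X^H$. These are $c(H)$ non-trivial equations in disjoint sets of variables.
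\end{proof}

\begin{theorem}
\label{main}
Let $X$ be a smooth toric variety with $m$ fixed points.
\begin{enumerate}
\item The sheaf $\Ell_T(X)$ has rank $m$. It is locally free if $X$ is proper.
\item If $H\subset T$ is a subtorus of codimension one, then $\dim\Hom(\Ell_T(X),\cI_H)$ is the number of one-dimensional orbits with compact closure and isotropy group $H$.
\item Let $X'$ be a smooth toric variety with $\Ell_T(X')\cong\Ell_T(X)$ as coherent sheaves. Then $\Sigma_X$ and $\Sigma_{X'}$ have equally many $n$-dimensional cones, and there is a bijection $(\Sigma_X^{n-1})^*\to(\Sigma_{X'}^{n-1})^*$ preserving the lattices $\langle\tau\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We saw that $\Ell_T(X)\cong\cO^m$ over $\Omega$. If $X$ is proper, each $X^a$ is a disjoint union of smooth proper toric varieties, and has no odd cohomology by (T3). The Serre spectral sequence of its Borel construction then degenerates, so $H_T^*(X^a)$ is even and free over $H_T^*(pt)$. By \eqref{stalk}, all stalks of $\Ell_T(X)$ are free.

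(2) At most one of the weights at a fixed point $p$ is trivial on $H$. So $X^H\cap U_p$ is the origin or a coordinate axis, and the component of $X^H$ through $p$ is a point, a copy of $\bA^1$, or a copy of $\bP^1$. These contain one, one and two fixed points respectively. Hence $m-c(H)$ is the number of components isomorphic to $\bP^1$. These components are exactly the compact closures of one-dimensional orbits with isotropy group $H$. Now apply Lemma \ref{components}.

(3) By (1) and (2), the two varieties have equally many fixed points and, for each $H$, equally many one-dimensional orbits with compact closure and isotropy group $H$. By (T1), this is the claim.
\end{proof}

This completes the proof of Theorem \ref{mainA}.

\begin{remark}
By Serre duality, Lemma \ref{cosections} gives $\dim H^n(\cM_T,\Ell_T(X))=m$. This recovers the cohomology calculation of \cite[Theorem 4.1]{SS}.
\end{remark}

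\begin{remark}
Local freeness is asserted in \cite[Proposition 3.6]{SS} for all good toric varieties, but it can fail without properness. Let $X$ be $\bP^1\times\bP^1$ with the points $(0,\infty)$ and $(\infty,0)$ removed. It is the union of two copies of $\bA^2$ meeting in $T$. By Mayer--Vietoris,
$$
\Ell_T(X)_0\cong\{(f,g)\in\cO_0^2\mid f(0)=g(0)\}\cong\cO_0\oplus\mathfrak m_0,
$$
where $\mathfrak m_0$ is the maximal ideal. This module is not free. Theorems A and 3.8 of \cite{SS} are unaffected, as both follow from Theorem \ref{main}.
\end{remark}

\subsection{The case of orbits of higher dimension}
Lemma \ref{components} holds for subtori of any codimension. For proper varieties this strengthens the reconstruction theorem.

\begin{corollary}
\label{allorbits}
Let $X$ be a smooth proper toric variety. For every subtorus $H\subset T$, the coherent sheaf $\Ell_T(X)$ determines the number $o(H)$ of orbits with isotropy group $H$.
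\end{corollary}

\begin{proof}
Let $Z$ be a component of $X^H$, of dimension $d$. It is a proper toric variety, so it contains a fixed point, and the relative interiors of the cones of its fan partition $\mathbb R^d$. Taking Euler characteristics with compact support gives $\sum_\tau(-1)^{\dim\tau}=(-1)^d$. Equivalently, the sum of $(-1)^{\dim O}$ over the orbits $O\subset Z$ is $1$. Adding over all $Z$ and using Lemma \ref{components}, we find
$$
\sum_{K\supset H}(-1)^{n-\dim K}o(K)=c(H)=\operatorname{rk}\Ell_T(X)-\dim\Hom(\Ell_T(X),\cI_H).
$$
The sum is over subtori $K$, and has finitely many non-zero terms. These equations determine $o(H)$ by descending induction on $\dim H$.
\end{proof}

\subsection{The case of GKM manifolds}
A GKM manifold, in the sense of \cite{SS}, is a compact, even-dimensional, equivariantly formal $T$-manifold with finitely many orbits of complex dimension at most one. It may have more than $n$ weights at a fixed point, and then the bound on poles in Lemma \ref{cosections} no longer forces constancy. The theorem itself fails in this generality.

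\begin{example}
\label{spheres}
Let $n=2$, and let $V$ be a representation with primitive, pairwise independent weights $\chi_i=(k_i,l_i)$, for $1\le i\le d$. The sphere $S^V=V\cup\{\infty\}$ is a GKM manifold with two fixed points and $d$ one-dimensional orbits. We have $\Ell_T(S^V)=\cO\oplus\ker r_\infty$. By \eqref{stalk}, the stalk of $\ker r_\infty$ at $a$ is freely generated by the Thom class of $V^a$. Applying $r_0$ gives the well-known formula
$$
\Ell_T(S^V)\cong\cO\oplus\bigotimes_{i=1}^d L(\chi_i),\qquad L(\chi)=z_\chi^*\,\cO_E(-[0]).
$$
The line bundle $\cO_E(-[0])$ is symmetric. So by the theorem of the cube \cite[Section 6]{Mum}, the class of $L(\chi)$ is quadratic in $\chi$. Explicitly, in additive notation,
$$
L(k,l)=k^2L(1,0)+l^2L(0,1)+kl\big(L(1,1)-L(1,0)-L(0,1)\big).
$$
Thus $\Ell_T(S^V)$ depends only on $(\sum k_i^2,\sum l_i^2,\sum k_il_i)$; for the circle group, compare \cite[Proposition 7.5]{ABa}. This triple equals $(11,11,0)$ for both of the following sets of weights:
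\begin{gather*}
\{(1,0),\,(0,1),\,(3,1),\,(1,-3)\},\\
\{(1,0),\,(0,1),\,(2,1),\,(2,-1),\,(1,2),\,(1,-2)\}.
\end{gather*}
The two spheres have isomorphic elliptic cohomology sheaves. They differ both in the number of one-dimensional orbits and in the isotropy groups that occur.
\end{example}

\section{Elliptic cohomology and derived equivalences}

We follow the strategy of \cite[Section 5]{SS}, using the standard flop in place of the McKay correspondence. Let $X$ be a smooth projective threefold containing a copy of $\bP^1$ with normal bundle $\cO_{\bP^1}(-1)^{\oplus2}$. Let $q:W\to X$ be the blow-up of this curve, and let $q':W\to X'$ contract the other ruling of the exceptional divisor, with $X'$ smooth and projective. Bondal and Orlov proved that
$$
\Phi=Rq'_*\,Lq^*:\Db(X)\longrightarrow\Db(X')
$$
is an equivalence \cite[Theorem 3.6]{BO}; see also \cite[Section 11.3]{Huy}.

Suppose that $q$ and $q'$ are toric. Then $\Phi$ and its right adjoint $Rq_*(\omega_{W/X'}\otimes Lq'^*(-))$ are also defined on equivariant derived categories, compatibly with the forgetful functors. The unit and counit become isomorphisms once the action is forgotten, so they are isomorphisms. Hence $\Phi$ gives an equivalence $\Db_T(X)\simeq\Db_T(X')$. It is linear over $\Db_T(pt)$ by the projection formula.

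\begin{example}
\label{flop}
Let $v_1,v_2,v_3$ be a basis of $\bZ^3$, and define $v_4$ and $v_0$ by
$$
v_1+v_3=v_2+v_4=-v_0.
$$
Let $X$ be the toric variety whose maximal cones are spanned by two of $v_0,v_1,v_3$ and one of $v_2,v_4$. Let $X'$ be the one whose maximal cones are spanned by two of $v_0,v_2,v_4$ and one of $v_1,v_3$. Both are $\bP^2$-bundles over $\bP^1$, hence smooth and projective.

The two fans differ only in the diagonal that subdivides the cone on $v_1,v_2,v_3,v_4$. By the relation above, the curve attached to either diagonal has normal bundle $\cO_{\bP^1}(-1)^{\oplus2}$, and inserting the ray through $v_1+v_3$ gives the common blow-up $W$. So $X$ and $X'$ are equivariantly derived equivalent.

Let $H$ be the subtorus with cocharacter lattice $\bZ v_1+\bZ v_3$. This lattice is spanned by three cones of $\Sigma_X$, but by only two cones of $\Sigma_{X'}$. By Theorem \ref{main},
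$$
\dim\Hom(\Ell_T(X),\cI_H)=3,\qquad\dim\Hom(\Ell_T(X'),\cI_H)=2.
$$
Therefore $\Ell_T(X)\not\cong\Ell_T(X')$, which proves Theorem \ref{mainB}.
\end{example}

\begin{thebibliography}{Mum70}

\bibitem[AO21]{AO}
M.~Aganagic and A.~Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. \textbf{34} (2021), 79--133.

\bibitem[AnB02]{ABa}
M.~Ando and M.~Basterra, \emph{The Witten genus and equivariant elliptic cohomology}, Math. Z. \textbf{240} (2002), 787--822; arXiv:math/0008192.

\bibitem[AtB84]{AB}
M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[BO95]{BO}
A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012 (1995).

\bibitem[BT89]{BT}
R.~Bott and C.~Taubes, \emph{On the rigidity theorems of Witten}, J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

\bibitem[BK26]{BK}
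E.~Bouaziz and A.~A. Khan, \emph{Equivariant elliptic cohomology via loop spaces}, arXiv:2611.05707 (2026).

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem[Gan14]{Gan}
N.~Ganter, \emph{The elliptic Weyl character formula}, Compositio Math. \textbf{150} (2014), 1196--1234; arXiv:1206.0528.

\bibitem[Gro07]{Gro}
I.~Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342, Cambridge University Press, 2007, 114--121.

\bibitem[Huy06]{Huy}
D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Mum70]{Mum}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ros01]{Ros}
I.~Rosu, \emph{Equivariant elliptic cohomology and rigidity}, Amer. J. Math. \textbf{123} (2001), 647--677.

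\bibitem[SS22]{SS}
S.~Scherotzke and N.~Sibilla, \emph{Equivariant elliptic cohomology, toric varieties, and derived equivalences}, arXiv:2210.10862 (2022).

\bibitem[ST23]{ST}
N.~Sibilla and P.~Tomasini, \emph{Equivariant elliptic cohomology and mapping stacks}, arXiv:2303.10146 (2023).

\end{thebibliography}

\end{document}
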